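\documentclass[12pt]{article}
\usepackage{enumerate,amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Ygen}{Y_{\mathrm{gen}}}
\newcommand{\et}{\widetilde e}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Counting families of polarised Calabi--Yau 3-folds in codimension 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brown and Georgiadis found at least $2$, $2$, $2$, $3$ and $2$ deformation families of Calabi--Yau orbifolds in five numerical cases in codimension~4. We prove that the exact numbers are $2$, $8$, $4$, $4$ and $3$. Several of the new families are unprojections of neither Tom nor Jerry type.
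\end{abstract}

\section{Introduction}

By a {\em Calabi--Yau 3-fold} we mean a complex projective 3-fold $X$ with canonical singularities, trivial canonical class and $H^1(\cO_X)=0$. An ample $\Q$-Cartier Weil divisor $A$ on $X$ has a graded ring
\[
R=R(X,A)=\bigoplus_{k\ge0}H^0(X,kA),
\]
whose generators give a projectively normal embedding in weighted projective space. By Kawamata--Viehweg vanishing and \cite{GW}, $R$ is Gorenstein with $\omega_R\cong R$. The orbifold points that concern us are $\frac1r(1,1,r-2)$ for $r=3,5$. The notation includes the polarisation: locally, $\cO(kA)$ is the sheaf of functions of weight $k$ modulo $r$.

Brown and Georgiadis \cite{BG}, following \cite{Geo}, used the Tom and Jerry unprojections of \cite{TJ} to construct such orbifolds in codimension~4, and Mohsin, Nazir and Qureshi \cite{MNQ} treated many further Hilbert series. These constructions bound the number of families from below. We find the exact number in every case of \cite[Theorems~1.1 and~1.2]{BG}.

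Fix an ambient space, a Hilbert series and a collection of orbifold points. The quasismooth, projectively normal Calabi--Yau 3-folds with these data form an open subset of the graded Hilbert scheme, and a {\em deformation family} is an irreducible component of this subset. In the model case of \cite{BG}, the known families turn out to be the only ones.

\begin{thm}\label{th!model}
The quasismooth, projectively normal Calabi--Yau 3-folds $X\subset\P(1^6,3^2)$ with singularities $2\times\frac13(1,1,1)$ and Hilbert series
\[
\frac{(1-t^3)^2}{(1-t)^6}+\frac{2t^3}{(1-t)^3(1-t^3)}
\]
form exactly two deformation families.
\end{thm}

In each of the other four cases there are new families; this is our main result, Theorem~\ref{th!main}. After stating it, we describe the idea and set up the tools. Theorem~\ref{th!model} is proved in \S\ref{s!model} and Theorem~\ref{th!main} in \S\S\ref{s!codim3}--\ref{s!codim4}. No computer algebra is needed.

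\subsection{A corner of the web of Calabi--Yaus}

Say that $X,A$ has {\em type $(n,m)$} if $h^0(A)=3$, $h^0(2A)=6$ and the singularities of $X$ are exactly $n\times\frac13(1,1,1)$ and $m\times\frac15(1,1,3)$. Orbifold Riemann--Roch \cite{BRZ} gives
\begin{equation}\label{e!hilb}
P_X(t)=\frac1{(1-t)^3}\left(1-t^3+n\frac{t^3}{1-t^3}+m\frac{t^3+t^5}{1-t^5}\right),
\qquad A^3=\frac n3+\frac{2m}5 .
\end{equation}
The candidates of \cite[Table~1]{BG} are the types with $1\le n+2m\le6$. For $n+2m\ge3$ the proposed ambient space is
\[
\P_{n,m}=\P(1^3,3^{n+m-1},5^m),
\]
and the remaining ones are $\P_{1,0}=\P(1^3,6,9)$, $\P_{2,0}=\P(1^3,3,6)$ and $\P_{0,1}=\P(1^3,5,8)$.

\begin{thm}\label{th!main}
Let $1\le n+2m\le6$. A Calabi--Yau 3-fold of type $(n,m)$ is embedded by $R(X,A)$ as a quasismooth subvariety of $\P_{n,m}$ if and only if $|A|$ has no fixed component. For $n+2m\le5$ these 3-folds form a single deformation family. For $n+2m=6$, that is, in codimension~4, there are exactly
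\begin{enumerate}[(a)]
\item $8$ families of $X\subset\P(1^3,3^5)$ of type $(6,0)$;
\item $4$ families of $X\subset\P(1^3,3^4,5)$ of type $(4,1)$;
\item $4$ families of $X\subset\P(1^3,3^3,5^2)$ of type $(2,2)$;
\item $3$ families of $X\subset\P(1^3,3^2,5^3)$ of type $(0,3)$.
\end{enumerate}
These families are pairwise disjoint, and the crepant resolutions of their members have the invariants in Table~\ref{tab}.
\end{thm}

\begin{table}[ht]
\[
\begin{array}{c|l|c|c}
\text{case}&\text{label}&(h^{1,1},h^{2,1})&\text{Euler characteristic}\\
\hline
\text{(a)}&k=0&(8,35)&-54\\
&k=2,3,4,5,6,7&(7,34-k)&-54+2k\\
&k=9&(9,27)&-36\\
\hline
\text{(b)}&a=0,1,2,3&(7,42-a)&-70+2a\\
\hline
\text{(c)}&a=-2&(8,57)&-98\\
&a=0,1&(7,54-a)&-94+2a\\
&a=3&(8,52)&-88\\
\hline
\text{(d)}&a=0,1&(7,70-a)&-126+2a\\
&a=3&(9,69)&-120
\end{array}
\]
\caption{The 19 families in codimension 4. The labels are defined in \S\ref{s!codim4}.\label{tab}}
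\end{table}

The lower bounds of \cite[Theorem~1.2]{BG} in cases (a)--(d) are $2,2,3,2$. Case (a) is also No.~16 of \cite{MNQ}, where again two families are found, and the Hodge numbers $(8,35)$ of one of them are obtained by computer.

\begin{cor}\label{cor}
Members of different families in Table~\ref{tab} are not birational. A member of family (a) with $2\le k\le7$ is not a Tom or Jerry unprojection at any of its orbifold points.
\end{cor}

\subsection{A Hilbert scheme with eight Calabi--Yau components}

In case (a), projection from an orbifold point takes $X$ to a 3-fold $Y$ containing a plane $D=\P^2$. The equations of $Y$ are the Pfaffians of a skew $5\times5$ matrix $M$ of forms of degree~3. Since they vanish on $D$, the restriction of $M$ is a map
\[
D\longrightarrow\Gr(2,5)
\]
given by cubics. Recall that $M$ is in {\em Tom} format if all entries outside one row and column lie in $I_D$, and in {\em Jerry} format if all entries of two rows and columns do. These conditions say that $D$ maps into a linear $\P^3$ or $\P^2$ in the Grassmannian; compare \cite[\S2.1]{TJ}.

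Our point is that any morphism given by cubics will do, and that every $X$ arises from one. The families are then indexed by the second Chern class $k$ of a globally generated rank~2 bundle on $\P^2$ with $c_1=3$. Tom and Jerry are the extremes $k=0$ and $k=9$. In cases (b)--(d) the plane is $\P(1,1,3)$, and a rank~1 matrix of binary forms takes the place of the bundle.

The bundles that occur are known \cite{El,AM}, although we give the short argument we need. Our approach was also suggested by the fact that the cone over $\Gr(2,5)$ is the versal base of six general lines through the origin in $\C^5$ \cite{LP,St}. That curve appears in Proposition~\ref{p!gens}.

\subsection{Review of unprojection}\label{s!unproj}

Let $Y=\Proj S$, where $S$ is Gorenstein of dimension~4 with $\omega_S\cong S$. Suppose that $Y$ contains a coordinate plane $D=\P(1,1,r-2)$, with ideal $I=(g_1,\dots,g_c)$. By \cite{KM} and \cite[Theorem~1.5 and \S2.4]{PR}, we have $\Hom(I,S)/S\cong(S/I)(-r)$, and if $g_i\mapsto h_i$ represents a generator, then
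\[
R=S[s]/(sg_i-h_i),\qquad \deg s=r,
\]
is Gorenstein with $\omega_R\cong R$. Up to isomorphism $R$ is independent of the generator, and
\begin{equation}\label{e!PR}
P_R=P_S+\frac{t^r}{1-t^r}P_{S/I}.
\end{equation}
We call $X=\Proj R$ the {\em unprojection} of $D\subset Y$. For example, let $B$ be a $2\times3$ matrix with rows $B_1,B_2$, and let $g=(g_1,g_2,g_3)^T$. By Cramer's rule, the unprojection of $(g=0)$ in the complete intersection $(Bg=0)$ is
\begin{equation}\label{e!Y}
Bg=0,\qquad ug=B_1\times B_2 ,
\end{equation}
where $u$ is the new variable. These are the Pfaffians of a skew matrix whose ten entries are, up to sign, $u$, the $B_{ik}$ and the $g_k$.

A {\em node on $D$} is a point with trivial stabiliser at which $D\subset Y$ is analytically $(g_1=g_2=0)\subset(b_1g_1+b_2g_2=0)\subset\C^4$. We detect nodes as follows. Suppose that $Y$ is locally cut out by $c-1$ equations, and form the $(c-1)\times c$ matrix on $D$ of their linear parts in the $g_i$. If it has corank at most~1 and drops rank on a reduced finite scheme, then eliminating $c-2$ of the $g_i$ shows that $Y$ has nodes there and is smooth along the rest of $D$.

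Write $e$ for the Euler characteristic, and $\et$ for that of the crepant resolution.

\begin{lem}\label{l!unproj}
\begin{enumerate}[(i)]
\item If $X$ is quasismooth, so is $Y\setminus D$.
\item If $Y$ is quasismooth apart from $\nu$ nodes on $D$, then $X$ is quasismooth. Its orbifold points are those of $Y\setminus D$ and one point $\frac1r(1,1,r-2)$. If $Y$ deforms to a quasismooth $\Ygen$, then $e(X)=e(\Ygen)+2\nu-2$.
\item Let $Y\supset D$ vary with constant Hilbert series over an irreducible variety $T$. Then $X$ is quasismooth over an open subset of $T$, and these $X$ lie in one deformation family.
\end{enumerate}
\end{lem}

\begin{proof}
The construction is local on the affine cone over $Y$, and it changes nothing away from $D$. This gives (i). Where $Y$ is quasismooth along $D$, the ideal $I$ has one generator $g$, the new equation is $sg=\text{unit}$, and no point of $X$ lies over $D$. Over a node the equations are $sg_1=b_2$ and $sg_2=-b_1$, so $X$ is smooth and the fibre is an affine line. At the coordinate point $P_s$ the equations $sg_i=h_i$ eliminate the $g_i$. Hence $X$ is quasismooth and $e(X)=e(Y)-3+\nu+1$. Since $e(Y)=e(\Ygen)+\nu$, (ii) follows.

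For (iii), the spaces $\Hom(I,S)_r$ are the kernels of a map of vector bundles on $T$ and have constant dimension. So the $h_i$ can be chosen algebraically, locally on $T$, and the resulting families are flat by \eqref{e!PR}. Quasismoothness is open, and the group of graded coordinate changes is connected.
\end{proof}

In our applications, passing from $\Ygen$ to $X$ either adds a point $\frac13(1,1,1)$ or replaces one by $\frac15(1,1,3)$. Then (ii) shows that $X$ is a projectively normal Calabi--Yau orbifold, with
\begin{equation}\label{e!euler}
\et(X)=\et(\Ygen)+2\nu .
\end{equation}

\subsection{Review of projection}\label{s!proj}

We adapt the Type~I projections of \cite[\S3.2]{TJ}. Suppose that the only singularities of $X$ are of the two kinds above, and let $\pi\colon V\to X$ be the toric crepant resolution. Over $\frac13(1,1,1)$ lies a plane $E$ with normal bundle $\cO(-3)$. Over $\frac15(1,1,3)$ lie such a plane $E$ and a ruled surface $F\cong\mathbb F_3$, with valuations $\frac15(2,2,1)$ and $\frac15(1,1,3)$. They meet in a line of $E$, which is the negative section of $F$. Put
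\[
L=\pi^*A-\Delta,\qquad
\Delta=\sum_{r=3}\tfrac13E+\sum_{r=5}\left(\tfrac25E+\tfrac15F\right).
\]
Then $L$ is integral, and $\pi_*\cO(kL)=\cO(kA)$ for $k=1,2$. In orbifold coordinates $\xi,\eta,\zeta$, the sheaf $\cO(A)$ has minimal generators $\xi,\eta,\zeta$ if $r=3$, and $\xi,\eta,\zeta^2$ if $r=5$. These generate $L$ near the exceptional locus and restrict to a basis of sections of $L|_E=\cO(1)$. On the fibres of $F$, the bundle $L$ is trivial.

Assume that $L$ is nef. A {\em move} on $\Delta$ either replaces a connected component $\frac25E+\frac15F$ by $\frac13E$, or deletes a connected component $\frac13E$. Let $\Delta'$ be the result of a sequence of moves, with $n'$ components $\frac13E$ and $m'$ of the other kind. The divisor $A'=L+\Delta'$ is numerically trivial on the support of $\Delta'$, and positive on every other curve that meets this support. So it is nef, and
\begin{equation}\label{e!deg}
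A'^3=L^3+n'/3+2m'/5 .
\end{equation}
If this number is positive, the basepoint-free theorem gives a crepant contraction $V\to X'$ to a Calabi--Yau 3-fold polarised by the image of $L$, with ring $R'=\bigoplus H^0(V,\lfloor kA'\rfloor)$. The connected components of $\Delta'$ are whole fibres, and map to orbifold points of the corresponding kinds. We call $X'$ a {\em projection} of $X$. It may have other singularities.

\begin{lem}\label{l!proj}
Let $X''$ be the projection obtained from $X'$ by a move at a point $P$ of index $r$. Suppose that $R'$ contains elements $\xi,\eta,\zeta$ of degrees $1,1,r-2$ that are orbifold coordinates at $P$, and an element $s$ of degree $r$ with $s(P)\ne0$. Let $D\subset X''$ be the image of $E$ if $r=3$, and of $F$ if $r=5$. Then $R''/I_D=\C[\xi,\eta,\zeta]$, and $X'$ is the unprojection of $D\subset X''$.
\end{lem}

\begin{proof}
An element of $R'_k$ has order $d\equiv k\bmod r$ at $P$ with respect to the weights $1,1,r-2$. It lies in $R''$ exactly when $d\ge k$, and in $I_D$ exactly when $d>k$. (For $r=5$ we have $\Delta'-\Delta''=\frac15F+\frac1{15}E$, and the condition along $F$ implies that along $E$.) Thus $R''/I_D=\C[\xi,\eta,\zeta]$ and $sI_D\subset R''$. As $s\notin R''$, it generates $\Hom(I_D,R'')/R''$.

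If $d=k-jr$ with $j>0$, subtracting $s^j$ times a polynomial in $\xi,\eta,\zeta$ raises the order. Therefore
\[
R'=R''\oplus\bigoplus_{j\ge1}s^j\,\C[\xi,\eta,\zeta].
\]
So the unprojection ring maps onto $R'$, and by \eqref{e!PR} the map is an isomorphism.
\end{proof}

\section{The proof of Theorem~\ref{th!model}}\label{s!model}

\subsection{Reduction to two planes}

Let $X$ be as in the theorem. The base locus of $|A|$ is $X\cap\P(3,3)$, which consists of the two orbifold points $P_1,P_2$. By quasismoothness, linear forms give orbifold coordinates at both. So $|L|$ is free, and $L^3=9$ by \eqref{e!deg}. Choose the weight~3 coordinates so that $s_i(P_j)=\delta_{ij}$. Lemma~\ref{l!proj} applies at $P_2$ and then at $P_1$, and gives projections $Y\supset D$ and $Z\supset\Pi_1$.

By \eqref{e!PR}, the ring of $Z$ has Hilbert series $(1-t^3)^2/(1-t)^6$. In degrees at most~3 it is generated by the linear forms. Its quotient by four general linear forms is Artinian Gorenstein with Hilbert function $1,2,3,2,1$, so the socle is a product of elements of degrees 1 and~3. Hence the ring is generated in degree~1. Being Gorenstein of codimension~2, it defines a complete intersection $Z_{3,3}\subset\P^5$.

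The image of $D$ in $Z$ is a plane $\Pi_2$. It differs from $\Pi_1$, because $V\to Z$ is birational and $Z$ is normal. Write $\Pi_1=(g=0)$ and $Z=(Bg=0)$. Then $Y$ is given by \eqref{e!Y}, and $D$ is the birational transform of $\Pi_2$.

\subsection{Planes that are disjoint or meet in a point}

If the planes are disjoint, their union has ideal $I_{\Pi_1}I_{\Pi_2}$, so we may take all entries of $B$ in $I_{\Pi_2}$. If they meet in a point, we may assume that $g_1\in I_{\Pi_2}$. The union then has ideal $(g_1)+(g_2,g_3)I_{\Pi_2}$, so we may take the last two columns of $B$ in $I_{\Pi_2}$.

In either case $B$ ranges over a vector space, and $D$ is the plane $u=0$ over $\Pi_2$. By Lemma~\ref{l!unproj}(iii), each case gives at most one family. Both occur, with $\et(X)=-96$ and $-98$ respectively, by \cite[\S\S1.2 and~2]{BG}.

\subsection{Planes that meet in a line}

It remains to exclude this case. Let $\Pi_2=(g_1=g_2=w=0)$ and $\ell=\Pi_1\cap\Pi_2$. The union has ideal $(g_1,g_2,g_3w)$, so we may take $B_{i3}=wl_i$ with $l_i$ linear. On $D$ we have $ug_3=\delta$, where $\delta=B_{11}B_{22}-B_{12}B_{21}$. So $\delta$ vanishes on $\ell$, and
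\[
B_{ik}|_\ell=\alpha_i\beta_k\qquad(i,k\le2)
\]
for binary forms $\alpha_i$ of degree $a\in\{0,1,2\}$ and $\beta_k$ of degree $2-a$. For each $a$ the matrices of this shape form an irreducible variety, and each gives a plane $D\subset Y$, namely $u=\delta/g_3$ over $\Pi_2$. By Lemma~\ref{l!unproj}, it suffices to show that $Y\setminus D$ is singular for the general such matrix.

Let $p\in\ell$ be a zero of $\alpha_1l_2-\alpha_2l_1$. After constant row and column operations, $\alpha(p)=\beta(p)=(1,0)$ and $l_2(p)=0$. Near the point $u=0$ over $p$, the 3-fold $Y$ is defined by the three equations that involve the unit $B_{11}$. One of them is
\[
ug_2-B_{13}B_{21}+B_{11}wl_2=0,
\]
which vanishes to second order. So the point is singular. It lies on $D$ only if $\partial B_{22}/\partial g_3$ vanishes at $p$. This fails in general, since the terms of $B_{22}$ divisible by $g_3$ are unconstrained. Theorem~\ref{th!model} is proved.

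\section{Calabi--Yau 3-folds in codimension at most 3}\label{s!codim3}

From now on $X$ has type $(n,m)$, and $x,y,z$ is a basis of $H^0(A)$. We first find the generators of $R(X,A)$ in any codimension.

\subsection{The base locus}

\begin{lem}\label{l!fixed}
If $n+2m\le6$ and $X\subset\P_{n,m}$ is quasismooth, then $|A|$ has no fixed component.
\end{lem}

\begin{proof}
For $n+2m\le2$ the base locus lies in a weighted line. Otherwise it lies in $\P(3^p,5^q)$ with $\min(p,q)\le2$. A surface in this space meets $\P(3^p)$ or $\P(5^q)$, so a fixed component would pass through an orbifold point of $X$. But two of the orbifold coordinates there have weight $1$ modulo $r$, and so can be taken from $x,y,z$. The base locus therefore has dimension at most~1 at that point.
\end{proof}

\begin{prop}\label{p!free}
If $|A|$ has no fixed component, then $|L|$ is free, and $x,y,z$ restrict to a basis of $H^0(\cO_E(1))$ for every exceptional plane $E$.
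\end{prop}

\begin{proof}
We first show that $L$ is nef. It is enough to consider the birational transform of a base curve $C$ of $|A|$, with prime ideal $\mathfrak p\subset R$. We may assume that $x,y$ is a regular sequence. Then $R/(x,y)$ is Gorenstein with canonical module $R/(x,y)(2)$, so
\[
\omega_{R/\mathfrak p}=\Hom\bigl(R/\mathfrak p,R/(x,y)\bigr)(2).
\]
This vanishes in degree $-2$, because $z\in\mathfrak p$ is nonzero modulo $x,y$. By local duality, $H^1(\cO_C(2))=0$.

Let $\widetilde C\to V$ be the normalisation of $C$. The sheaf $\cO_C(2)$ is $\cO(2A)|_C$ modulo torsion, so it maps to the direct image of $\cO_{\widetilde C}(2L)$ with finite cokernel. Hence $H^1(\widetilde C,2L)=0$, and Riemann--Roch gives $2L\cdot\widetilde C\ge-1$. Thus $L$ is nef.

By \eqref{e!hilb} and \eqref{e!deg}, $L^3=0$. So $L^2(L-E)=-1$ and $H^0(L-E)=0$, which proves the claim about $E$. By Nakayama's lemma, $x,y,z$ generate $\cO(A)$ at the orbifold points, and so they generate $L$ near $\Delta$.

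Two general members of $|L|$ now meet in a curve, and each of its components has degree zero against $L$. Such a component meets $\Delta$, because $A$ is ample. A third general section is therefore nonzero somewhere on it, and so has no zeros on it at all.
\end{proof}

\subsection{Generators}

Assume from now on that $|A|$ has no fixed component.

\begin{prop}\label{p!gens}
Let $X'$ be $X$ or one of its projections, with $(n',m')\ne(0,0)$. Then $R'$ embeds $X'$ in $\P_{n',m'}$. If $n'+m'\ge2$, Lemma~\ref{l!proj} applies at each of its $n'+m'$ orbifold points. If $m'=0$ and $n'\ge3$, then $R'/(x,y,z)$ is the ring of $n'$ lines through the origin of $\C^{n'-1}$, any $n'-1$ of which are independent.
\end{prop}

\begin{proof}
By Proposition~\ref{p!free}, the common zeros of $x,y,z$ on $X'$ are the images of $\Delta'$, where they generate the ideal $(\xi,\eta,\zeta)$ or $(\xi,\eta,\zeta^2)$. So they form a regular sequence, and $\bar R=R'/(x,y,z)$ is Gorenstein of dimension~1, with canonical module $\bar R(3)$. It embeds in the ring of functions on its punctured spectrum,
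\[
\Gamma=\prod_{i=1}^{n'}\C[u_i^{\pm1}]\times\prod_{j=1}^{m'}\C[s_j^{\pm1},v_j]/(v_j^2),
\]
where $u_i,v_j$ have degree 3 and $s_j$ has degree 5.

The quotient $\Gamma/\bar R$ is the first local cohomology of $\bar R$. By local duality, multiplication gives perfect pairings
\[
(\Gamma/\bar R)_k\times\bar R_{3-k}\longrightarrow(\Gamma/\bar R)_3\cong\C .
\]
Thus $\bar R_k=\Gamma_k$ for $k>3$, and $\bar R_3$ is a hyperplane in $\Gamma_3$. This hyperplane contains no $u_i$ or $v_j$. Otherwise $u_i^{-1}$ or $v_js_j^{-1}$ would pair to zero with everything, and so would be an element of $\bar R$ of negative degree. After rescaling, $\bar R_3$ consists of the combinations of the $u_i$ and $v_j$ whose coefficients sum to zero.

If $n'+2m'\ge3$, then $\bar R_3$ and the $s_j$ generate $\bar R$. Indeed $v_js_j\in s_j\bar R_3$, and for $k\ge2$ we can write $u_i^k$ as $(u_i-v_1)^k$, or as $(u_i-u_j)^{k-1}(u_i-u_l)$ with $i,j,l$ distinct. For $(1,0)$, $(2,0)$ and $(0,1)$, generators are $\{u_1^2,u_1^3\}$, $\{u_1-u_2,u_1^2\}$ and $\{s_1,v_1s_1\}$ respectively. This proves the first and last claims. If $n'+m'\ge2$, each $u_i$ and $v_j$ occurs in some element of $\bar R_3$. Lifts of these elements and of the $s_j$, together with $x,y,z$, are what Lemma~\ref{l!proj} requires.
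\end{proof}

Since $A$ generates the local class groups of $X$, the cone over $X$ is smooth away from the vertex. With Lemma~\ref{l!fixed}, this proves the first assertion of Theorem~\ref{th!main}.

\subsection{Equations}\label{s!eqns}

If $n'+2m'\le4$, then $R'$ is Gorenstein of codimension at most~2. So it is a complete intersection, with degrees fixed by the Hilbert series. For $n'+2m'=4$ we index the three cases by $m=m'+1\in\{1,2,3\}$, which will match \S\ref{s!bcd}:
\[
Z=(f_1=f_2=0)\subset\P(1^3,c_1,c_2,c_3),\qquad
\deg f_i=d_i,\quad (d_1,d_2)=(6,4+2m).
\]
The coordinates are $x,y,z,g_1,g_2,g_3$, and the weights $c_k$ are listed in \eqref{e!table} below.

If $n'+2m'=5$, then $n'$ is odd, so we can project from a point of index~3 to such a $Z$. Subtracting polynomials in $x,y,z$ from the $g_k$ makes the image plane $(g=0)$. Hence $X'$ has equations \eqref{e!Y}, with $\deg B_{ik}=d_i-c_k$.

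In all these cases the equations are parametrised by a vector space, so there is at most one family. It exists by \cite[Theorem~1.2]{BG}. This proves Theorem~\ref{th!main} for $n+2m\le5$.

We record two calculations for later use. First, modulo $x,y,z$ the equations of $Z$ are two conics in $g$ if $m=1$, and otherwise have the shape
\[
q(g_1,g_2),\ \ g_3\,l(g_1,g_2)\quad(m=2),\qquad\qquad g_1^2,\ \ q(g_2,g_3)\quad(m=3),
\]
with $q$ quadratic and $l$ linear. In general they define $6-2m$ reduced points of index~3 and $m-1$ double points of index~5. At the latter, a term $xg_k$ of $f_1$ eliminates $x$. This proves the following.

\begin{lem}\label{l!orb}
Suppose that the terms of $f_1,f_2$ involving only $g$, and the terms $xg_k$ of $f_1$, have general coefficients. Then $Z$ is quasismooth along $x=y=z=0$, and this locus consists of $(6-2m)\times\frac13(1,1,1)$ and $(m-1)\times\frac15(1,1,3)$.
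\end{lem}

Second, a quasismooth $Z$ with weights $w_j$ has
\[
\et(Z)=\frac13\Bigl(\sum w_j^3-\sum d_i^3\Bigr)A^3+\sum_P\Bigl(r_P-\frac1{r_P}\Bigr),
\]
where the first term is the orbifold Chern number and $r_P$ is the index of $P$. For general $B$, Bertini's theorem and Lemma~\ref{l!orb} show that $(Bg=0)$ is quasismooth apart from nodes where $B$ drops rank on $(g=0)$. Counting these by Porteous' formula and applying \eqref{e!euler} gives $\et(\Ygen)$ for the general 3-fold \eqref{e!Y}:
\begin{equation}\label{e!table}
\begin{array}{c|c|c|c|c}
m&(c_1,c_2,c_3)&\et(Z)&\text{nodes}&\et(\Ygen)\\
\hline
1&(3,3,3)&-144&27&-90\\
2&(3,3,5)&-184&33&-118\\
3&(3,5,5)&-240&43&-154
\end{array}
\end{equation}

\section{Calabi--Yau 3-folds in codimension 4}\label{s!codim4}

The number $\et(X)$ is locally constant in quasismooth families. So it suffices to cover the 3-folds of each type by irreducible sets, to decide which of these are nonempty, and to check that they have different values of $\et$.

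\subsection{Case (a): bundles on the plane}\label{s!a}

Let $X$ have type $(6,0)$. By \S\ref{s!codim3}, it is the unprojection of a plane $D=(g_1=\dots=g_4=0)$ in a Pfaffian 3-fold $Y\subset\P(1^3,3^4)$. The matrix of $Y$ has entries of degree~3, so
\[
M=M_0(x,y,z)+g_1M_1+\dots+g_4M_4
\]
with $M_1,\dots,M_4$ constant. Since $D\subset Y$, the Pfaffians of $M_0$ vanish identically.

\begin{lem}
The matrix $M_0$ has rank 2 at every point of $D$.
\end{lem}

\begin{proof}
Suppose that $M_0(p)=0$ for some $p\in\C^3\setminus0$. The cone over $Y$ maps to $\C^3$ by $x,y,z$, and its fibres over $p$ and over $0$ are then the same curve $C\subset\C^4$. By Proposition~\ref{p!gens}, $C$ consists of five lines in general position.

The fibre over $p$ of the cone over $X$ is cut out in $C\times\C$ by $sg=h(g)$, where $g_ih_j=g_jh_i$ on $C$. So each homogeneous part of $h$ maps each of the five lines to itself. It follows that $h(0)=0$, and that the linear part of $h$ is a scalar $\lambda$. At the point $(g,s)=(0,\lambda)$ the fibre then has a tangent space of dimension~5. This is impossible inside a smooth 4-fold.
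\end{proof}

Such a matrix $M_0$ is the same as a rank~2 bundle $\cE$ on $\P^2$, an isomorphism $\det\cE\cong\cO(3)$ and five generating sections $\sigma_i$, with $(M_0)_{ij}=\sigma_i\wedge\sigma_j$. Let $\cM_k$ be the variety of these matrices with $c_2(\cE)=k$.

\begin{lem}\label{l!bundles}
$\cM_k$ is nonempty exactly for $k\in\{0,2,3,4,5,6,7,9\}$, and is then irreducible. Its dimension is $44$ for $k=0$, it is $43-k$ for $2\le k\le7$, and it is $36$ for $k=9$.
\end{lem}

\begin{proof}
By Bertini's theorem and the action of $\mathrm{GL}_5$, on a dense open subset of $\cM_k$ the section $\sigma_1$ vanishes on a reduced set $\Sigma$ of $k$ points. A point of this subset amounts to $\Sigma$, the class of an extension
\[
0\to\cO\to\cE\to\cI_\Sigma(3)\to0,
\]
and four further sections. For $k=0$ we get $\cE=\cO\oplus\cO(3)$, and $44$ parameters.

For $k>0$, the space $\Ext^1(\cI_\Sigma(3),\cO)=H^1(\cI_\Sigma)^*$ consists of the vectors in $\C^\Sigma$ with sum zero. The extension is locally free exactly when every coordinate is nonzero, which is possible exactly when $k\ge2$.

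Next, $\cE$ is globally generated exactly when $\cI_\Sigma(3)$ is. In that case $\Sigma$ lies in a transverse intersection of two cubics, so $k\le9$. By the Cayley--Bacharach theorem, $k\ne8$, and for $k\le7$ the points impose independent conditions on cubics. Conversely, $k\le7$ general points are cut out by cubics, since a del Pezzo surface of degree at least~2 has a free anticanonical system. Five general sections generate any globally generated rank~2 bundle on a surface.

Thus for $2\le k\le7$ the set $\Sigma$ varies in an irreducible family of dimension $2k$, and $h^0(\cE)=11-k$. For $k=9$ it varies with a pencil of cubics, in dimension $16$, and $h^0(\cE)=3$. The remaining choices form a tower of open subsets of vector bundles, of ranks $k-1$ and $4h^0(\cE)$.
\end{proof}

\begin{prop}
For $M_0\in\cM_k$ and general $M_1,\dots,M_4$, the 3-fold $Y$ is quasismooth apart from $18+k$ nodes on $D$, and has orbifold points $5\times\frac13(1,1,1)$.
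\end{prop}

\begin{proof}
At a point with $g\ne0$, varying $M_1,\dots,M_4$ gives $M$ an arbitrary value. So for a general choice, the map $M\colon\C^7\setminus(g=0)\to\bigwedge^2\C^5$ misses the origin and is transverse to the cone over $\Gr(2,5)$. Hence $Y\setminus D$ is quasismooth. The locus $x=y=z=0$ is a transverse section of $\Gr(2,5)$ by $\P^3$, which gives the five orbifold points.

On $D$, put $\cQ=\cO^5/\cE^*$. The normal space to the Grassmannian cone at $M_0$ is the fibre of $\bigwedge^2\cQ$. So the linear parts of the equations along $D$ form the map $\cO^4\to\bigwedge^2\cQ$ given by $M_1,\dots,M_4$. These are general members of a generating space of sections. Therefore the map has corank at most~1, and it drops rank on a reduced finite scheme. If $H$ is the class of a line, then
\[
c(\cQ)=1+3H+(9-k)H^2,\qquad c\bigl(\textstyle\bigwedge^2\cQ\bigr)=1+6H+(18-k)H^2 .
\]
Porteous' formula gives $36-(18-k)$ nodes.
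\end{proof}

By Lemma~\ref{l!unproj}, each of the eight values of $k$ gives one family. By \eqref{e!euler} and \eqref{e!table}, it has $\et(X)=-90+2(18+k)=-54+2k$. This proves (a).

\subsection{Cases (b)--(d): matrices of rank one}\label{s!bcd}

Let $X$ have type $(6-2m,m)$ with $m\in\{1,2,3\}$. Choose a point of index~5, with exceptional divisors $E$ and $F$. Two moves at this point give projections $Y\supset D=\P(1,1,3)$ and $Z\supset(g=0)$. Here $Z$ is as in \S\ref{s!eqns} and $Y$ is given by \eqref{e!Y}.

Choose $x$ to vanish on the line $E\cap F$. Near $E\cup F$, both $x$ and the $g_k$ are sections of powers of $L$ that vanish on this line. Since $L$ is trivial on the fibres of $F$, they vanish on $F$. So $D=(x=g=0)$, with coordinates $y,z,u$.

By \eqref{e!Y}, the condition $D\subset Y$ says precisely that $B|_D$, a matrix of forms in $y,z$, has rank at most~1. By unique factorisation,
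\begin{equation}\label{e!ab}
B_{ik}|_D=\alpha_i\beta_k,\qquad
\deg\alpha=(a,\ a+2m-2),\qquad \deg\beta_k=6-a-c_k,
\end{equation}
where forms of negative degree are zero. Let $T_a$ be the irreducible variety of all matrices $B$ that satisfy \eqref{e!ab} for some $\alpha,\beta$.

If $B|_D=0$, then $B$ lies in every $T_a$. Otherwise we may take $\alpha_1,\alpha_2$ coprime. Then $a\ge0$, or else $\alpha=(0,1)$ and $a=2-2m$. Also $a\le3$, since $\beta\ne0$. For $m=3$ and $a=2$ we have $\beta=(\beta_1,0,0)$, so $T_2\subset T_3$. Hence every $X$ comes from some $T_a$ in the list
\[
\begin{array}{c|c|c}
m=1&m=2&m=3\\
\hline
a=0,1,2,3&a=-2,0,1,2,3&a=-4,0,1,3.
\end{array}
\]

Now let $B$ be a general member of one of these. Then neither vector $\alpha$ nor $\beta$ has a zero on $\P^1_{y,z}$. The equations of $Z$ are
\begin{equation}\label{e!f}
f_i=\alpha_i\,(\beta\cdot g)+\varphi_i ,
\end{equation}
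where $\varphi_i$ is a general element of degree $d_i$ of the ideal $J=(g)\cdot(x,g)$.

\begin{prop}\label{p!off}
$Y\setminus D$ is quasismooth if and only if $(m,a)$ is neither $(2,2)$ nor $(3,-4)$.
\end{prop}

\begin{proof}
Where $x\ne0$, adding multiples of powers of $x$ varies the entries of $B$ freely. So $Y$ is quasismooth there, by transversality to the Grassmannian cone as before. At the other points of $Y\setminus D$ we have $g\ne0$, and there $Y$ is isomorphic to $Z$. By Lemma~\ref{l!orb}, it remains to study $Z$ on the open set where $g\ne0$ and $(x,y,z)\ne0$.

On this set, the base locus of $J_6$ is empty for $m=1$, is $x=g_1=g_2=0$ for $m=2$, and is $x=g_1=0$ for $m=3$. For $m=2$ the base locus of $J_8$ is the same as that of $J_6$, and for $m=3$ that of $J_{10}$ is empty. Bertini's theorem settles the case $m=1$.

\medskip\noindent{\em The case $m=2$.}
We must examine the points with $x=g_1=g_2=0$ and $g_3\ne0$. They lie on $Z$ exactly when $\beta_3=0$. Modulo $(x,g_1,g_2)^2$, write $\varphi_1=\lambda xg_3$ and $\varphi_2=g_3(\mu x+l(g_1,g_2))$, where $\lambda\ne0$ is a constant, $\mu$ is a quadric in $y,z$ and $l$ is linear. At the points in question,
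\begin{gather*}
df_1=\alpha_1\omega+\lambda g_3\,dx,\qquad df_2=\alpha_2\omega+g_3(\mu\,dx+dl),\\
\text{where}\quad\omega=\beta_1\,dg_1+\beta_2\,dg_2+g_3\,d\beta_3 .
\end{gather*}
These two differentials are independent whenever $\omega,dx,dl$ are.

For $a=1$ there are no points to check, as $\beta_3$ is a nonzero constant. For $a=-2$ and $a=0$, the form $\beta_3$ has simple zeros, so $\omega,dx,dl$ are independent. For $a=3$ we have $\beta_3=0$, and $\omega$ is a general constant combination of $dg_1,dg_2$, so again they are independent.

For $a=2$ we have $\beta_3=0$, and $\beta_1,\beta_2$ are independent linear forms. Choose $(y,z)$ so that $\omega=dl$. Then $df_1$ and $df_2$ are dependent at $g_3=\alpha_1\mu/\lambda-\alpha_2$. This value is nonzero in general, and so gives a singular point.

\medskip\noindent{\em The case $m=3$.}
By Bertini's theorem, the singular points are exactly the points of $Z$ with $x=g_1=0$ and $df_1=0$. On $x=g_1=0$ we have
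\[
df_1=d\bigl(\alpha_1(\beta\cdot g)\bigr)+l(g_2,g_3)\,dx,\qquad
f_2=\alpha_2(\beta_2g_2+\beta_3g_3)+q(g_2,g_3),
\]
with $l$ a general linear form and $q$ a general quadratic form.

For $a=0$, the vector $\partial f_1/\partial g=\alpha_1\beta$ is nowhere zero. For $a=1$, the form $\alpha_1$ is linear and $\beta_2,\beta_3$ are constants. Then $df_1=0$ forces $\beta_2g_2+\beta_3g_3=l=0$, so $g=0$. For $a=3$ we have $\beta_2=\beta_3=0$, and $df_1=f_2=0$ forces $l=q=0$, so again $g=0$.

For $a=-4$ we have $\alpha_1=0$, so $f_1$ and $df_1$ vanish on all of $x=g_1=l=0$. On this locus $f_2=0$ has solutions with $g\ne0$, and they are singular points.
\end{proof}

By Lemma~\ref{l!unproj}(i) and (iii), no member of the two exceptional $T_a$ gives a quasismooth $X$. We discard them.

\begin{prop}\label{p!on}
In the remaining eleven cases, $Y$ is quasismooth along $D$ apart from $8+2m+a$ nodes.
\end{prop}

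\begin{proof}
At the coordinate point $P_u$, the equations \eqref{e!Y} eliminate $g$ and give a point $\frac13(1,1,1)$. At the other points of $D$ we have $B\ne0$, so $Y$ is locally cut out by three equations. We compute their linear parts.

Modulo $(x,g)^2$, write
\[
\alpha_1B_2-\alpha_2B_1=x\gamma+\Lambda g,\qquad\text{so that}\qquad B_1\times B_2=\beta\times(x\gamma+\Lambda g).
\]
The equations $Bg=0$ have linear part $\beta\cdot g=0$. This defines a rank~2 bundle on $\P^1$,
\[
K=\ker\Bigl(\beta\colon\bigoplus\cO(c_k)\to\cO(6-a)\Bigr),\qquad\deg K=2m+1+a .
\]
Define $\Theta\colon K\to K(3)$ by $\Theta g=\beta\times\Lambda g$, and put $\kappa=\beta\times\gamma$. The other linear parts are $(u-\Theta)g=x\kappa$. By \S\ref{s!unproj}, we must study the $2\times3$ matrix
\begin{equation}\label{e!lin}
(u-\Theta\mid\kappa)\colon K\oplus\cO(1)\longrightarrow K(3).
\end{equation}
As the coefficients of $x$ in $B$ vary, $\Theta$ is unchanged and $\kappa$ moves in a space of sections that generates $K(2)$.

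Let $q_i$ be the part of $\varphi_i|_{x=0}$ that is quadratic in $g$, and let $Q$ be the restriction of $\alpha_1q_2-\alpha_2q_1$ to $K$. For $g\in K$ we have $g\times\Theta g=Q(g)\beta$. So $\Theta$ is scalar exactly where the form $Q$ is zero, and has distinct eigenvalues exactly where $Q$ is nondegenerate.

\medskip\noindent{\em Claim.} $Q$ is generically nondegenerate, and is nowhere zero unless $(m,a)=(3,3)$.

\medskip
Fix $\alpha,\beta$, and for $p\in\P^1$ let $W_p$ be the vector space of possible values of $Q(p)$. The form $q_1$ is an arbitrary quadric in the $g_k$ of weight~3. The form $q_2(p)$ is an arbitrary quadric in $g$, except that it has no term $g_3^2$ when $m=2$. So $\dim W_p\ge2$ if $m=1$ or $\alpha_1(p)\ne0$.

Suppose that $\alpha_1(p)=0$. For $m=2$, the space $W_p$ consists of the restrictions of quadrics in $g_1,g_2$. It is nonzero, and has dimension~3 if $\beta_3(p)\ne0$. For $m=3$ and $a=1$, it contains $g_1^2$, which is nonzero on $K$.

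Thus, apart from the case $(3,3)$, we have $W_p\ne0$ for all $p$ and $\dim W_p\ge2$ for all but finitely many $p$. So the general $Q$ is nowhere zero. It is generically nondegenerate, since every pencil of binary quadrics has a nondegenerate member. In the case $(3,3)$, $K$ is given by $g_1=0$ and $Q=\alpha_1q(g_2,g_3)$ with $q$ general. The claim follows.

\medskip
The curve $\det(u-\Theta)=0$ in $D$ is therefore reduced, and it misses $P_u$. Off this curve, \eqref{e!lin} has rank~2. Where $Q\ne0$, the cokernel of $u-\Theta$ is a line bundle on the curve, and the degeneracy scheme is the zero scheme of the section induced by $\kappa$. It is finite and reduced by Bertini's theorem.

In the case $(3,3)$ there remain three points, over the zeros of $\alpha_1$. Near each, $u-\Theta=u'-\alpha_1\Theta_0$, where $u'=u-\frac12\operatorname{tr}\Theta$ and $\Theta_0$ is not scalar. The general $\kappa$ is nonzero there and is not an eigenvector of $\Theta_0$. So \eqref{e!lin} has rank~1, and its minors generate the maximal ideal $(u',\alpha_1)$.

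Hence all the singularities on $D$ are nodes. Write $K=\cO(k_1)\oplus\cO(k_2)$. By Porteous' formula on $\P(1,1,3)$, where $H^2=\frac13$, their number is the degree~2 part of
\[
\frac{(1+H)(1+k_1H)(1+k_2H)}{(1+(k_1+3)H)(1+(k_2+3)H)} .
\]
This is $(21+3\deg K)H^2=8+2m+a$.
\end{proof}

By Lemmas~\ref{l!unproj} and~\ref{l!orb}, each of the eleven cases gives one family of type $(6-2m,m)$. By \eqref{e!euler} and \eqref{e!table}, $\et(X)$ is $-70+2a$, $-94+2a$ or $-126+2a$ for $m=1,2,3$ respectively. This proves (b), (c) and (d).

\subsection{Hodge numbers}

Deformations of $V$ blow down to deformations of $X$, and isolated 3-fold quotient singularities are rigid. So $V$ and $X$ have the same deformation space, which is smooth of dimension $h^{2,1}(V)$ by the Bogomolov--Tian--Todorov theorem. The divisor $A$ and the sections of its multiples extend over this space, by vanishing. Hence $h^{2,1}(V)$ is the number of moduli of the family. Since $H^0(T_V)=0$, the group of graded automorphisms of $R(X,A)$ has dimension~1.

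In case (a), $X$ with a chosen orbifold point determines $D\subset Y$. By uniqueness of minimal resolutions, it determines $M$ up to $\mathrm{GL}_5\times\mathrm{GL}_4\times\mathrm{GL}_3$. Thus
\[
h^{2,1}=\dim\cM_k+40-50+1=\dim\cM_k-9 .
\]

In cases (b)--(d), $X$ with a chosen point of index~5 determines the pair \eqref{e!f} up to a group $G$. This consists of the graded coordinate changes that preserve the ideals $(g)$ and $(x,g)$, together with the changes of generators $f_1,f_2$. Let $\delta$ be the dimension of the variety of matrices $(\alpha_i\beta_k)$, which is one less than the number of coefficients of $\alpha$ and $\beta$. Then
\[
h^{2,1}=\delta+\dim J_{d_1}+\dim J_{d_2}-\dim G+1,
\]
and counting monomials gives
\[
\begin{array}{c|c|c|c|c|c}
m&a&\delta&\dim J_{d_1}+\dim J_{d_2}&\dim G&h^{2,1}\\
\hline
1&0,1,2,3&13,12,11,10&24+24&16+4&\delta+29\\
2&-2,0,1,3&16,13,12,11&16+56&24+8&\delta+41\\
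3&0,1,3&13,12,12&9+91&24+20&\delta+57
\end{array}
\]
Finally $h^{1,1}=h^{2,1}+\frac12\et(X)$. This completes the proof of Theorem~\ref{th!main}.

\begin{proof}[Proof of Corollary~\ref{cor}]
The 19 Euler characteristics in Table~\ref{tab} are distinct, whereas birational Calabi--Yau manifolds have equal Betti numbers \cite{Ba}.

In case (a), $\et(X)$ determines $k$, whichever orbifold point we project from. If $M$ is in Tom format, one of the $\sigma_i$ has no zeros, so $k=0$. If $M$ is in Jerry format, two of the $\sigma_i$ are zero. Then $\cE=\cO^3/\cO(-3)$, so $k=9$.
\end{proof}

\section{Final remarks}

Proposition~\ref{p!gens} holds in every codimension: if $n+2m\ge3$ and $|A|$ has no fixed component, then $X\subset\P_{n,m}$ has codimension $n+2m-2$. Only finitely many types can occur. Indeed $\chi(L)=3$ and $L^3=0$ give $c_2\cdot L=36$, while $c_2\cdot E=-6$ and $c_2\cdot F=-4$. So Miyaoka's inequality $c_2\cdot\pi^*A\ge0$ \cite{Mi} reads $5n+8m\le90$.

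We have not classified the types with $n+2m\ge7$. Nor do we know whether there is a 3-fold of type $(n,m)$ for which $|A|$ has a fixed component. By Lemma~\ref{l!fixed}, it could not lie in any of the ambient spaces of \cite[Table~1]{BG}.

The restriction of the Pfaffian matrix to the unprojection divisor makes sense for any Type~I projection to a $5\times5$ Pfaffian. It would be interesting to see how many further families it yields for the other Hilbert series of \cite[\S5]{BG} and \cite{MNQ}.

\begin{thebibliography}{99}

\bibitem{AM} C. Anghel, N. Manolache, {\em Globally generated vector bundles on $\P^n$ with $c_1=3$}, arXiv:1202.6261

\bibitem{Ba} V.V. Batyrev, {\em Birational Calabi--Yau $n$-folds have equal Betti numbers}, in New trends in algebraic geometry, LMS Lecture Note Ser. {\bf264} (1999) 1--11

\bibitem{BG} G. Brown, K. Georgiadis, {\em Polarized Calabi--Yau 3-folds in codimension 4}, arXiv:1508.05130

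\bibitem{TJ} G. Brown, M. Kerber, M. Reid, {\em Fano 3-folds in codimension 4, Tom and Jerry, Part I}, Compos. Math. {\bf148} (2012) 1171--1194

\bibitem{BRZ} A. Buckley, M. Reid, S. Zhou, {\em Ice cream and orbifold Riemann--Roch}, Izv. Math. {\bf77} (2013) 461--486

\bibitem{El} Ph. Ellia, {\em Chern classes of rank two globally generated vector bundles on $\P^2$}, arXiv:1111.5718

\bibitem{Geo} K. Georgiadis, {\em Polarized Calabi--Yau threefolds in codimension 4}, PhD thesis, Loughborough University, 2014

\bibitem{GW} S. Goto, K. Watanabe, {\em On graded rings I}, J. Math. Soc. Japan {\bf30} (1978) 179--213

\bibitem{KM} A. Kustin, M. Miller, {\em Constructing big Gorenstein ideals from small ones}, J. Algebra {\bf85} (1983) 303--322

\bibitem{LP} Y. Lekili, A. Polishchuk, {\em A modular compactification of $\mathcal M_{1,n}$ from $A_\infty$-structures}, J. Reine Angew. Math. {\bf755} (2019) 151--189

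\bibitem{Mi} Y. Miyaoka, {\em The Chern classes and Kodaira dimension of a minimal variety}, Adv. Stud. Pure Math. {\bf10} (1987) 449--476

\bibitem{MNQ} S. Mohsin, S. Nazir, M.I. Qureshi, {\em Constructions and deformations of Calabi--Yau 3-folds in codimension 4}, arXiv:2312.17341

\bibitem{PR} S. Papadakis, M. Reid, {\em Kustin--Miller unprojection without complexes}, J. Algebraic Geom. {\bf13} (2004) 563--577

\bibitem{St} J. Stevens, {\em The versal deformation of elliptic $m$-fold point curve singularities}, arXiv:2504.16569

\end{thebibliography}
\end{document}
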